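\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cH}{\mathcal{H}^{d-1}}
\newcommand{\dint}{\textup{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\as}{\operatorname{as}}

\begin{document}

\title{\bfseries The affine isoperimetric problem in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a convex body in the hyperbolic space $\HH^d$ and let $\Omega(K)$ be its floating area, the hyperbolic counterpart of affine surface area. Besau and Werner conjectured that geodesic balls maximise $\Omega$ among convex bodies of given volume. It is shown that this fails in every dimension $d\geq 2$ and for every volume: the supremum is infinite, and no ball is even a local maximiser. In its place we prove the sharp inequality
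\[
\Omega(K)^{d+1}\leq \omega_d^2\Big(\int_K\big(d+(d+1)\sinh^2 r\big)\,\dint V\Big)^{d-1},
\]
where $r$ is the distance from an arbitrary point and $\omega_d$ is the area of the Euclidean unit sphere. Equality holds exactly for the balls centred at that point. Consequently, the conjecture becomes true for the volume with weight $\cosh^\alpha r$ if and only if $\alpha\geq 2(d+1)/d$. We also find the optimal order of $\Omega$ in terms of volume and mean width, and show that balls maximise $\Omega$ at given surface area if and only if $d\leq 3$.
\end{abstract}

\section{Introduction}

The affine surface area of a convex body $L\subset\RR^d$, $d\geq 2$, is
\[
\as(L):=\int_{\partial L}\kappa(x)^{\frac{1}{d+1}}\,\cH(\dint x),
\]
where $\kappa$ is the generalised Gauss--Kronecker curvature. It describes the volume lost in passing from $L$ to its floating body \cite{SW90}, and it determines the leading term of the error when $L$ is approximated by polytopes. The basic fact about this functional is the affine isoperimetric inequality
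\begin{equation}\label{eq:classical}
\as(L)^{d+1}\leq\omega_d^2\,\big(d\vol(L)\big)^{d-1},
\end{equation}
in which $\omega_d$ is the area of the unit sphere $\Sph$ and equality holds only for ellipsoids. It goes back to Blaschke and Santal\'o; for general convex bodies see \cite{Hug96,Lutwak91} and \cite[Section 10.5]{Schneider}.

\smallskip
Besau and Werner extended the floating body to the sphere \cite{BW16} and then to all spaces of constant curvature \cite{BW18}. There the role of affine surface area is taken by the floating area. For a convex body $K$ in the hyperbolic space $\HH^d$ of curvature $-1$ it is
\[
\Omega(K):=\int_{\partial K}H_{d-1}^{\frac{1}{d+1}}\,\dint S,
\]
where $H_{d-1}$ is the generalised hyperbolic Gauss--Kronecker curvature. Throughout, $V$ and $S$ denote hyperbolic volume and surface area. The connection with approximation persists. For instance, Besau, Ludwig and Werner \cite{BLW18} showed that the expected number of vertices of the convex hull of $n$ uniform random points in $K$, divided by $n^{(d-1)/(d+1)}$, converges to a dimensional constant times $\Omega(K)V(K)^{-(d-1)/(d+1)}$. One is thus led to ask: \emph{What is the affine isoperimetric inequality of hyperbolic space?}

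\smallskip
The following answer was proposed in \cite[Section 5.2]{BW18}.

\medskip
\noindent\textbf{Conjecture (Besau and Werner):} \textit{Among all convex bodies in $\HH^d$ of a given volume, geodesic balls have the largest floating area.}

\medskip
The same statement was conjectured for the sphere in \cite[Conjecture 7.5]{BW16}. There it was confirmed for smooth symmetric bodies in dimension two by Basit, Hoehner, L\'angi and Ledford \cite{BHLL}, and for $d\geq 3$ under a containment condition by Besau and Werner \cite{BW24}. Our first result shows that hyperbolic space behaves differently. We fix a point $o\in\HH^d$, put $r:=\dist(o,\cdot\,)$ and write $B_R$ for the closed ball of radius $R$ around $o$. By an ellipsoid in $\HH^d$ we mean a convex body which is a Euclidean ellipsoid in the projective model.

\begin{theorem}\label{thm:false}
Let $d\geq 2$ and $R>0$.
\begin{itemize}
\item[(i)] There are ellipsoids in $\HH^d$ with volume $V(B_R)$ and arbitrarily large floating area.
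\item[(ii)] There are ellipsoids $E_\varepsilon$, converging smoothly to $B_R$ as $\varepsilon\to0$, such that $V(E_\varepsilon)=V(B_R)$ and $\Omega(E_\varepsilon)>\Omega(B_R)$ for all small $\varepsilon\neq0$.
\end{itemize}
\end{theorem}

The principal curvatures of $B_R$ equal $\coth R>1$. Hence (ii) shows that the conjecture cannot be saved by restricting it to horoconvex bodies. Nevertheless, \eqref{eq:classical} does have a sharp extension, which holds without any assumption on the smoothness, size or position of the body.

\begin{theorem}\label{thm:sharp}
Let $d\geq 2$. Every convex body $K\subset\HH^d$ satisfies
\begin{equation}\label{eq:sharp}
\Omega(K)^{d+1}\leq\omega_d^2\,\Big(\int_K\big(d+(d+1)\sinh^2r\big)\,\dint V\Big)^{d-1},
\end{equation}
with equality if and only if $K$ is a ball centred at $o$.
\end{theorem}

In curvature $\lambda<0$ the same inequality holds with $\sinh^2(\sqrt{-\lambda}\,r)$ in place of $\sinh^2r$, by scaling. Letting $\lambda\to0$ gives back \eqref{eq:classical}.

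\smallskip
It is natural to ask how much weight is really needed. For $\alpha\geq0$ and $R>0$ define
\[
V_\alpha(K):=\int_K\cosh^\alpha r\,\dint V,\qquad
M_\alpha(R):=\sup\{\Omega(K):V_\alpha(K)=V_\alpha(B_R)\}.
\]
The conjecture asserts that $M_0(R)=\Omega(B_R)$. As $\alpha$ grows, the problem changes its character twice, at the exponents
\[
\alpha_0:=\frac{2(d-2)}{d-1}\qquad\text{and}\qquad\alpha_1:=\frac{2(d+1)}{d}.
\]

\begin{theorem}\label{thm:weights}
Let $d\geq2$.
\begin{itemize}
\item[(i)] If $\alpha\geq\alpha_1$, then $M_\alpha(R)=\Omega(B_R)$ for all $R>0$, and $B_R$ is the only maximiser.
\item[(ii)] If $\alpha_0<\alpha<\alpha_1$, then $M_\alpha(R)<\infty$ for all $R>0$.
\item[(iii)] If $0\leq\alpha<\alpha_0$, then $M_\alpha(R)=\infty$ for all $R>0$.
\end{itemize}
Moreover, for every $0\leq\alpha<\alpha_1$ one has $M_\alpha(R)>\Omega(B_R)$ if $R$ is small enough.
\end{theorem}

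For $d=2$ we have $\alpha_0=0$, and $M_{\alpha_0}(R)=\infty$ by Theorem \ref{thm:false}. For $d\geq3$ we do not know whether $M_{\alpha_0}(R)$ is finite.

\smallskip
Our last result concerns bounds that involve no base point. Let $W(K)$ be the mean width of $K$, that is, the invariant measure of the set of hyperplanes meeting $K$, normalised as in \eqref{eq:W} below.

\begin{theorem}\label{thm:intrinsic}
Let $d\geq2$.
\begin{itemize}
\item[(i)] There is a constant $C_d$ such that every convex body $K\subset\HH^d$ satisfies
\[
\Omega(K)^{d+1}\leq C_d\,V(K)^{d-1}\big(\omega_d+W(K)\big)^2.
\]
Every ellipsoid centred at $o$ satisfies the reverse inequality with the constant $\frac14(d-1)^{d-1}$.
\item[(ii)] If $d\in\{2,3\}$, then balls have the largest floating area among all convex bodies of a given surface area. If $d\geq4$, then the floating area is unbounded on the convex bodies of any given surface area.
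\end{itemize}
\end{theorem}

All proofs use the gnomonic projection, which turns $\Omega$ into a weighted affine surface area. For an ellipsoid, both the volume and the floating area are governed by one spherical integral. It diverges logarithmically when one axis reaches the ideal boundary, and this is the reason for Theorem \ref{thm:false}\,(i). For Theorem \ref{thm:sharp} we follow the classical derivation of \eqref{eq:classical} from H\"older's inequality and the Blaschke--Santal\'o inequality, see \cite{Hug96,Lutwak91}. On the sphere this route was taken in \cite{BW24}, where the centre of projection is the point found by Gao, Hug and Schneider \cite{GHS03}, for which the projected body has its centroid at the origin. We work with two different points instead. The Blaschke--Santal\'o inequality is applied at the Santal\'o point, and the centre of projection is chosen so that the error caused by the offset between the two points vanishes.

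\bigskip
Section \ref{sec:prelim} collects the formulas for the projective model. Theorem \ref{thm:false} is proved in two steps in Sections \ref{sec:ellipsoids} and \ref{sec:variation}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Sections \ref{sec:weights} and \ref{sec:intrinsic} contain the proofs of Theorems \ref{thm:weights} and \ref{thm:intrinsic}.

\section{Preliminaries}\label{sec:prelim}

A convex body is a compact convex set with non-empty interior. We write $x\cdot y$ and $\|x\|$ for the Euclidean scalar product and norm, $\mathbb{B}^d$ for the closed Euclidean unit ball, and $\dint u$ for integration with respect to the spherical Lebesgue measure on $\Sph$, which has total mass $\omega_d$. The closed hyperbolic ball with centre $y$ and radius $t$ is denoted by $B(y,t)$. A subset of $\HH^d$ is called separated if any two of its points have distance at least $1$.

\smallskip
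We realise $\HH^d$ as the upper sheet of the hyperboloid $\{(\xi,\xi_{d+1})\in\RR^{d}\times\RR:\xi_{d+1}^2-\|\xi\|^2=1\}$, with $o=(0,1)$. The gnomonic projection $(\xi,\xi_{d+1})\mapsto\xi/\xi_{d+1}$ maps $\HH^d$ onto the open unit ball, and a convex body $K\subset\HH^d$ onto a Euclidean convex body $\overline K$. Put
\[
\varphi(x):=\sqrt{1-\|x\|^2}.
\]
In these coordinates,
\begin{equation}\label{eq:metric}
\cosh\dist(x,y)=\frac{1-x\cdot y}{\varphi(x)\varphi(y)},\qquad
\cosh r=\frac1{\varphi},\qquad \sinh r=\frac{\|x\|}{\varphi},\qquad
\dint V=\varphi^{-(d+1)}\,\dint x.
\end{equation}
At $\cH$-almost every $x\in\partial\overline K$ the outer unit normal $N=N(x)$ and the curvature $\kappa=\kappa(x)$ of $\overline K$ exist, and
\begin{equation}\label{eq:boundary}
\dint S=\frac{\sqrt{1-(x\cdot N)^2}}{\varphi^{d}}\,\dint\cH,\qquad
H_{d-1}=\kappa\,\Big(\frac{\varphi^2}{1-(x\cdot N)^2}\Big)^{\frac{d+1}{2}},
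\end{equation}
see \cite[Section 3]{BW18}. Therefore
\begin{equation}\label{eq:Omega}
\Omega(K)=\int_{\partial\overline K}\kappa^{\frac1{d+1}}\,\varphi^{-(d-1)}\,\dint\cH.
\end{equation}

A hyperplane of $\HH^d$ which avoids $o$ is determined by its distance $t$ from $o$ and the direction $u\in\Sph$ of the perpendicular from $o$. The measure $\cosh^{d-1}t\,\dint t\,\dint u$ is invariant under isometries \cite[Chapter 17]{Santalo}. Thus, if $o\in K$ and $h_{\overline K}$ is the support function of $\overline K$, then
\begin{equation}\label{eq:W}
W(K)=\int_{\Sph}\int_0^{p_K(u)}\cosh^{d-1}t\,\dint t\,\dint u,\qquad\text{where }\tanh p_K(u)=h_{\overline K}(u).
\end{equation}

We need two facts about a Euclidean convex body $L$. The Gaussian curvature measure of $L$ is the image of the spherical Lebesgue measure under the almost everywhere defined map $\nabla h_L$. Its absolutely continuous part with respect to $\cH$ has density $\kappa$, see \cite{Hug98}. Since almost every boundary point has a unique normal, it follows that
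\begin{equation}\label{eq:gauss}
\int_{\partial L}\psi(x,N(x))\,\kappa(x)\,\cH(\dint x)\leq\int_{\Sph}\psi(\nabla h_L(u),u)\,\dint u
\end{equation}
for every Borel function $\psi\geq0$. The second fact is the Blaschke--Santal\'o inequality \cite[Section 10.5]{Schneider}. It states that the Santal\'o point $z$, an interior point of $L$, satisfies
\begin{equation}\label{eq:BS}
d\vol(L)\int_{\Sph}\big(h_L(u)-z\cdot u\big)^{-d}\,\dint u\leq\omega_d^2.
\end{equation}

\section{Proof of Theorem \ref{thm:false}, Step 1: Thin ellipsoids}\label{sec:ellipsoids}

Let $A$ be a symmetric $d\times d$ matrix with eigenvalues in $(0,1)$. We denote by $E_A\subset\HH^d$ the ellipsoid with $\overline{E_A}=A\mathbb{B}^d$. These are the ellipsoids centred at $o$. Define
\[
I(A):=\int_{\Sph}\big(1-\|Au\|^2\big)^{-\frac{d-1}{2}}\,\dint u.
\]

\begin{lemma}\label{lem:ellipsoid}
Let $\tau$ be the smallest eigenvalue of $A$. Then
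\begin{gather}
\Omega(E_A)=(\det A)^{\frac{d-1}{d+1}}\,I(A),\label{eq:EOmega}\\
(d-1)\,V(E_A)\leq(\det A)\,I(A)\leq d\,V(E_A),\label{eq:EV}\\
\tau\,S(E_A)\leq(\det A)\,I(A)\leq S(E_A),\label{eq:ES}\\
\omega_d+W(E_A)\leq2I(A).\label{eq:EW}
\end{gather}
In particular,
\begin{equation}\label{eq:Elower}
\Omega(E_A)^{d+1}\geq\big((d-1)V(E_A)\big)^{d-1}I(A)^2.
\end{equation}
\end{lemma}

\begin{proof}
Parametrise the boundary of $A\mathbb{B}^d$ by $x=Au$ with $u\in\Sph$. Then
\[
\dint\cH=(\det A)\|A^{-1}u\|\,\dint u,\qquad x\cdot N=\frac1{\|A^{-1}u\|},\qquad\kappa=\frac{(x\cdot N)^{d+1}}{(\det A)^2}.
\]
Inserting this into \eqref{eq:Omega} gives \eqref{eq:EOmega}.

Write $q:=\|Au\|^2\in(0,1)$. By \eqref{eq:metric},
\[
V(E_A)=\det A\int_{\Sph}\int_0^1t^{d-1}(1-qt^2)^{-\frac{d+1}2}\,\dint t\,\dint u.
\]
On the other hand,
\[
(1-q)^{-\frac{d-1}2}=\int_0^1\frac{\partial}{\partial t}\Big[t^d(1-qt^2)^{-\frac{d-1}2}\Big]\dint t
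=\int_0^1(d-qt^2)\,t^{d-1}(1-qt^2)^{-\frac{d+1}2}\,\dint t.
\]
As $d-1\leq d-qt^2\leq d$, we obtain \eqref{eq:EV}.

By \eqref{eq:boundary},
\[
S(E_A)=\det A\int_{\Sph}\big(\|A^{-1}u\|^2-1\big)^{\frac12}(1-q)^{-\frac d2}\,\dint u.
\]
In an orthonormal eigenbasis of $A$, with eigenvalues $a_i$, we have
\[
1-q=\sum_{i=1}^du_i^2(1-a_i^2)\qquad\text{and}\qquad\|A^{-1}u\|^2-1=\sum_{i=1}^d\frac{u_i^2(1-a_i^2)}{a_i^2}.
\]
Hence $1-q\leq\|A^{-1}u\|^2-1\leq(1-q)/\tau^2$, which gives \eqref{eq:ES}.

Finally, $\int_0^p\cosh^{d-1}t\,\dint t\leq\cosh^{d-2}p\,\sinh p\leq\cosh^{d-1}p$ for all $p\geq0$. For $p=p_{E_A}(u)$ we have $\cosh p=(1-q)^{-1/2}$, so that $W(E_A)\leq I(A)$ by \eqref{eq:W}. Since also $\omega_d\leq I(A)$, we get \eqref{eq:EW}. Inequality \eqref{eq:Elower} follows from \eqref{eq:EOmega} and \eqref{eq:EV}.
\end{proof}

For $0<\tau\leq a<1$ let $A_{a,\tau}:=\diag(a,\tau,\ldots,\tau)$. Monotone convergence yields
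\begin{equation}\label{eq:diverge}
\lim_{a\to1}I(A_{a,\tau})=\int_{\Sph}\big((1-\tau^2)(1-u_1^2)\big)^{-\frac{d-1}2}\dint u
=\frac{\omega_{d-1}}{(1-\tau^2)^{\frac{d-1}2}}\int_0^\pi\frac{\dint\theta}{\sin\theta}=\infty.
\end{equation}
Now let $\tau<\tanh R$. The volume of $E_{A_{a,\tau}}$ is continuous in $a$ and is less than $V(B_R)$ for $a=\tau$. By \eqref{eq:EV} and \eqref{eq:diverge} it tends to infinity as $a\to1$. So we can choose $a$ such that $E:=E_{A_{a,\tau}}$ has volume $V(B_R)$. Since $\det A_{a,\tau}\leq\tau^{d-1}$, it follows from \eqref{eq:EOmega} and \eqref{eq:EV} that
\[
\Omega(E)\geq(d-1)(\det A_{a,\tau})^{-\frac2{d+1}}\,V(E)\geq(d-1)\,\tau^{-\frac{2(d-1)}{d+1}}\,V(B_R).
\]
Letting $\tau\to0$ proves part (i) of Theorem \ref{thm:false}.

\section{Proof of Theorem \ref{thm:false}, Step 2: Perturbation of a ball}\label{sec:variation}

We treat all the weighted volumes $V_\alpha$ at once, since this will be needed for Theorem \ref{thm:weights}.

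\begin{lemma}\label{lem:variation}
Let $\alpha\geq0$ and $R>0$. There is a smooth family of ellipsoids $E_\varepsilon$, defined for small $|\varepsilon|$, such that $E_0=B_R$, $V_\alpha(E_\varepsilon)=V_\alpha(B_R)$ and
\[
\log\frac{\Omega(E_\varepsilon)}{\Omega(B_R)}
=\frac{(d-1)\sinh^2R}{2d(d+2)}\Big[2-\alpha\Big(\frac d{d+1}+\sinh^2R\Big)\Big]\varepsilon^2+O(|\varepsilon|^3).
\]
\end{lemma}

\begin{proof}
For $b\in(0,1)$ and small $|\varepsilon|$ consider $A=\sqrt b\,\diag(e^{\varepsilon/2},e^{-\varepsilon/2},1,\ldots,1)$. Then $\det A=b^{d/2}$ and $\|Au\|^2=b\,q_\varepsilon(u)$, where
\[
q_\varepsilon(u)=1+\varepsilon(u_1^2-u_2^2)+\frac{\varepsilon^2}2(u_1^2+u_2^2)+O(|\varepsilon|^3).
\]
Denote the mean value over $\Sph$ by $\langle\,\cdot\,\rangle$. Put $\eta:=4\varepsilon^2/(d(d+2))$ and $D:=b\,\frac{\partial}{\partial b}$. From $\langle u_1^2\rangle=1/d$ and $\langle(u_1^2-u_2^2)^2\rangle=4/(d(d+2))$ we obtain
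\[
\langle q_\varepsilon-1\rangle=\frac{d+2}4\,\eta+O(|\varepsilon|^3),\qquad\langle(q_\varepsilon-1)^2\rangle=\eta+O(|\varepsilon|^3).
\]
For a smooth function $F$ on $(0,1)$ we have $bF'=DF$ and $b^2F''=(D^2-D)F$. Taylor's formula therefore gives, locally uniformly in $b$,
\begin{equation}\label{eq:taylor}
\langle F(bq_\varepsilon)\rangle=F(b)+\frac\eta2\,D\Big(D+\frac d2\Big)F(b)+O(|\varepsilon|^3).
\end{equation}
Let $y:=b/(1-b)$. We shall use that $Dy=y(1+y)$ and $D(1-b)^{-s}=sy(1-b)^{-s}$.

We first compute the weighted volume. With $m:=d+1+\alpha$,
\[
V_\alpha(E_A)=\omega_d\,b^{d/2}\langle G(bq_\varepsilon)\rangle,\qquad G(b):=\int_0^1t^{d-1}(1-bt^2)^{-m/2}\,\dint t,
\]
and
\[
\Big(D+\frac d2\Big)G(b)=\frac12\int_0^1\frac\partial{\partial t}\Big[t^d(1-bt^2)^{-m/2}\Big]\dint t=\frac12(1-b)^{-m/2}.
\]
Put $v(b):=\omega_db^{d/2}G(b)$. Then $Dv=\frac12\omega_db^{d/2}(1-b)^{-m/2}>0$, and \eqref{eq:taylor} becomes
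\[
V_\alpha(E_A)=v(b)+\frac{my}4\,\eta\,Dv(b)+O(|\varepsilon|^3).
\]
The ball $B_R$ corresponds to $\varepsilon=0$ and $b=b_0:=\tanh^2R$, where $y$ equals $y_0:=\sinh^2R$. By the implicit function theorem, the equation $V_\alpha(E_A)=v(b_0)$ has a smooth solution $b=b(\varepsilon)$, and
\begin{equation}\label{eq:b}
\log\frac{b(\varepsilon)}{b_0}=-\frac{my_0}4\,\eta+O(|\varepsilon|^3).
\end{equation}
Let $E_\varepsilon$ be the corresponding ellipsoid.

For the floating area we take $F(b)=(1-b)^{-(d-1)/2}$. Here $(D+\frac d2)F=\frac12(d+(d-1)y)F$, and so
\[
\frac12D\Big(D+\frac d2\Big)F=\frac{(d-1)y}8\big(d+2+(d+1)y\big)F.
\]
Thus \eqref{eq:EOmega} and \eqref{eq:taylor} give
\[
\log\Omega(E_A)=\log\Big(\omega_d\,b^{\frac{d(d-1)}{2(d+1)}}F(b)\Big)+\frac{(d-1)y}8\big(d+2+(d+1)y\big)\eta+O(|\varepsilon|^3).
\]
Applying $D$ to the first term on the right yields $\frac{d-1}2\big(\frac d{d+1}+y\big)$. Together with \eqref{eq:b} this shows that
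\[
\log\frac{\Omega(E_\varepsilon)}{\Omega(B_R)}=\frac{(d-1)y_0}8\Big[d+2+(d+1)y_0-m\Big(\frac d{d+1}+y_0\Big)\Big]\eta+O(|\varepsilon|^3).
\]
Since $m=d+1+\alpha$, the square bracket equals $2-\alpha\big(\frac d{d+1}+y_0\big)$.
\end{proof}

For $\alpha=0$ the coefficient of $\varepsilon^2$ in Lemma \ref{lem:variation} is positive for every $R>0$. This proves part (ii) and completes the proof of Theorem \ref{thm:false}.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{The centre of projection}

The left-hand side of \eqref{eq:sharp} does not depend on $o$. Since $d+(d+1)\sinh^2r=(d+1)\cosh^2r-1$, the right-hand side is, for fixed $K$, a strictly increasing function of $\Phi(o)$, where
\[
\Phi(y):=\int_K\cosh^2\dist(x,y)\,V(\dint x),\qquad y\in\HH^d.
\]
The function $\Phi$ is continuous and tends to infinity at infinity, so it attains its minimum. It suffices to prove \eqref{eq:sharp} when $o$ is a minimiser of $\Phi$. Once this is done, equality can occur only at a minimiser.

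So assume that $o$ minimises $\Phi$. By \eqref{eq:metric},
\[
\Phi(y)=\frac1{1-\|y\|^2}\int_{\overline K}(1-x\cdot y)^2\varphi(x)^{-(d+3)}\,\dint x.
\]
The gradient of this function vanishes at $y=0$, which means that
\begin{equation}\label{eq:centre}
\int_{\overline K}x\,\varphi(x)^{-(d+3)}\,\dint x=0.
\end{equation}

\subsection{The inequality and the case of equality}

Let $z$ be the Santal\'o point of $\overline K$. For almost every $x\in\partial\overline K$ put
\[
s(x):=(x-z)\cdot N(x)=h_{\overline K}(N(x))-z\cdot N(x)>0.
\]
The integrand in \eqref{eq:Omega} factorises as
\[
\kappa^{\frac1{d+1}}\varphi^{-(d-1)}=\big(\kappa s^{-d}\big)^{\frac1{d+1}}\;s^{\frac1{d+1}}\;\big(s\,\varphi^{-(d+1)}\big)^{\frac{d-1}{d+1}}.
\]
H\"older's inequality therefore gives
\begin{equation}\label{eq:holder}
\Omega(K)^{d+1}\leq\Big(\int_{\partial\overline K}\kappa s^{-d}\,\dint\cH\Big)\Big(\int_{\partial\overline K}s\,\dint\cH\Big)\Big(\int_{\partial\overline K}s\,\varphi^{-(d+1)}\,\dint\cH\Big)^{d-1}.
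\end{equation}
The second integral equals $d\vol(\overline K)$. By \eqref{eq:gauss} and \eqref{eq:BS}, the product of the first two integrals is at most $\omega_d^2$. For the third one we use the divergence theorem and $\nabla\varphi^{-(d+1)}=(d+1)\varphi^{-(d+3)}x$, and find
\begin{align*}
\int_{\partial\overline K}s\,\varphi^{-(d+1)}\,\dint\cH
&=\int_{\overline K}\operatorname{div}\big(\varphi^{-(d+1)}(x-z)\big)\,\dint x\\
&=\int_{\overline K}\Big(d+(d+1)\frac{\|x\|^2}{\varphi^2}\Big)\varphi^{-(d+1)}\,\dint x-(d+1)\,z\cdot\int_{\overline K}x\,\varphi^{-(d+3)}\,\dint x.
\end{align*}
The last term vanishes by \eqref{eq:centre}, wherever $z$ may lie. By \eqref{eq:metric}, the remaining term is the integral in \eqref{eq:sharp}. This proves the inequality.

If equality holds in \eqref{eq:sharp}, then it holds in \eqref{eq:holder}, and all three integrals are positive. The functions $s$ and $s\varphi^{-(d+1)}$ are then proportional almost everywhere on $\partial\overline K$. Hence $\|x\|$ is constant on $\partial\overline K$, and $K$ is a ball centred at $o$. Conversely,
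\[
\Omega(B_R)=\omega_d\sinh^{d-1}R\,(\coth R)^{\frac{d-1}{d+1}},\qquad
\int_{B_R}\big(d+(d+1)\sinh^2r\big)\dint V=\omega_d\sinh^dR\,\cosh R,
\]
so $B_R$ gives equality.\qed

\subsection{A local version}

The base point in Theorem \ref{thm:sharp} is arbitrary. We can therefore cut a body into pieces of bounded size and use a different base point for each piece.

\begin{lemma}\label{lem:pieces}
For every convex body $K\subset\HH^d$ there are a separated set $\{o_1,\ldots,o_J\}\subset K$ and convex bodies $K_j\subset B(o_j,1)$ with disjoint interiors and union $K$, such that
\[
\Omega(K)\leq c_d\sum_{j=1}^JV(K_j)^{\frac{d-1}{d+1}},
\]
where $c_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Take a maximal separated subset $\{o_1,\ldots,o_J\}$ of $K$, and let $K_j$ be the intersection of $K$ with the Voronoi cell of $o_j$. Voronoi cells in $\HH^d$ are intersections of half-spaces, and $K\cap B(o_j,\frac12)\subset K_j\subset B(o_j,1)$. So $K_j$ is a convex body.

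The bisector of two of the points $o_j$ has points of $K$ strictly on both sides. It thus meets the interior of $K$, and meets $\partial K$ in a null set. Near any boundary point lying on no bisector, $K$ coincides with one of the $K_j$. Hence $\Omega(K)\leq\sum_j\Omega(K_j)$. Now apply Theorem \ref{thm:sharp} to $K_j$ with base point $o_j$, and note that the weight is at most $d+(d+1)\sinh^21$ on $K_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:weights}}\label{sec:weights}

\subsection{The exponent $\alpha_1$}

Let $\alpha\geq\alpha_1$ and put $\psi(c):=((d+1)c^2-1)\,c^{-\alpha}$ for $c\geq1$. For $c>1$ we have
\[
\frac{c\,\psi'(c)}{\psi(c)}=\frac{2(d+1)c^2}{(d+1)c^2-1}-\alpha<\alpha_1-\alpha\leq0,
\]
so $\psi$ is decreasing. If $V_\alpha(K)=V_\alpha(B_R)$, then
\[
\int_{\HH^d}(\mathbf 1_K-\mathbf 1_{B_R})\big(d+(d+1)\sinh^2r\big)\dint V
=\int_{\HH^d}(\mathbf 1_K-\mathbf 1_{B_R})\big(\psi(\cosh r)-\psi(\cosh R)\big)\cosh^\alpha r\,\dint V.
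\]
The integrand on the right is nowhere positive. Theorem \ref{thm:sharp} now gives $\Omega(K)\leq\Omega(B_R)$. In case of equality $K$ is a ball centred at $o$, and hence $K=B_R$. This is part (i).

If $0\leq\alpha<\alpha_1$, then $2-\alpha\big(\frac d{d+1}+\sinh^2R\big)>0$ for small $R$. For such $R$, Lemma \ref{lem:variation} shows that $M_\alpha(R)>\Omega(B_R)$. This is the last assertion of the theorem.

\subsection{Exponents below $\alpha_0$}

Let $0\leq\alpha<\alpha_0$, so that $d\geq3$. For $a\in(\tanh R,1)$ consider the flat ellipsoid $E_A$ with $A=\diag(a,\ldots,a,\tau)$. By continuity we may choose $\tau\in(0,a)$ such that $V_\alpha(E_A)=V_\alpha(B_R)$. Put $\delta:=1-a^2$.

On $E_A$ we have $\cosh r\leq\delta^{-1/2}$, and thus $V(E_A)\geq\delta^{\alpha/2}V_\alpha(B_R)$. Further, $1-\|Au\|^2\leq\delta+u_d^2$. Integrating only over the zone $|u_d|\leq\sqrt\delta$, we see that $I(A)\geq c\,\delta^{-(d-2)/2}$ with $c=c(d)>0$. By \eqref{eq:Elower},
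\[
\Omega(E_A)^{d+1}\geq c^2\big((d-1)V_\alpha(B_R)\big)^{d-1}\,\delta^{\frac{\alpha(d-1)}2-(d-2)}.
\]
The exponent of $\delta$ is negative. Letting $a\to1$ proves part (iii).

\subsection{Exponents above $\alpha_0$}

The next lemma says that a convex body of bounded volume cannot spread out much faster than a hyperplane does.

\begin{lemma}\label{lem:growth}
Let $\gamma>d-2$. There is a constant $C=C(d,\gamma)$ with the following property. If $K$ is a convex body containing $o$ and $k\geq0$ is an integer, then every separated subset of $K\cap\{k\leq r\leq k+1\}$ has at most $C(1+V(K))e^{\gamma k}$ points.
\end{lemma}

\begin{proof}
Let $Y_k$ be a separated subset of $K\cap\{r=k\}$ of the largest possible cardinality $N_k$. For an integer $m\geq1$ let $P_m$ be the largest cardinality of a separated subset of a ball of radius $m+1$. Since $K$ contains the segment from $o$ to any of its points, and $Y_k$ is maximal, we have
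\begin{equation}\label{eq:cover}
K\cap\{k\leq r\leq k+m\}\subset\bigcup_{y\in Y_k}B(y,m+1).
\end{equation}
With $m=1$ this shows that the sets in the statement have at most $P_1N_k$ points. It remains to bound $N_k$.

There is a number $\eta_m>0$ such that every compact convex subset of a ball of radius $m+1$ with volume less than $\eta_m$ lies within distance $1$ of a hyperplane. Indeed, otherwise the Blaschke selection theorem would give counterexamples converging to a convex set of volume zero, and such a set lies in a hyperplane. Call $y\in Y_k$ light if $V(K\cap B(y,m+1))<\eta_m$, and heavy otherwise.

Let $y$ be light and let $H$ be a corresponding hyperplane. Consider a separated subset of $K\cap B(y,m+1)$. The open balls of radius $\frac12$ around its points are disjoint, lie in $B(y,m+\frac32)$, and stay within distance $\frac32$ of $H$. The nearest point projection onto $H$ is $1$-Lipschitz, so it maps them into a ball of radius $m+\frac32$ in $H$. Their total volume is therefore at most
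\[
\int_{-3/2}^{3/2}\cosh^{d-1}t\,\dint t\cdot\omega_{d-1}\int_0^{m+3/2}\sinh^{d-2}t\,\dint t.
\]
Hence the separated set has at most $c\,m\,e^{(d-2)m}$ points, where $c$ depends only on $d$.

No point lies in more than $P_m$ of the balls $B(y,m+1)$, $y\in Y_k$. So there are at most $P_mV(K)/\eta_m$ heavy points, and the ball around each of them contains at most $P_m$ points of $Y_{k+m}$. By \eqref{eq:cover},
\[
N_{k+m}\leq c\,m\,e^{(d-2)m}N_k+\frac{P_m^2}{\eta_m}V(K).
\]
Fix $m$ so large that $c\,m\,e^{(d-2)m}\leq\frac12e^{\gamma m}$, and put $C':=\max\{P_m,\,2P_m^2/\eta_m\}$. We have $N_k\leq P_m$ for $k<m$, and $\gamma>0$. Induction now gives $N_k\leq C'(1+V(K))e^{\gamma k}$ for all $k$.
\end{proof}

Let $\alpha>\alpha_0$. We claim that every convex body $K$ satisfies
\begin{equation}\label{eq:finite}
\Omega(K)^{d+1}\leq C\,V_\alpha(K)^{d-1}\big(1+V_\alpha(K)\big)^2,
\end{equation}
where here and below $C$ denotes constants depending only on $d$ and $\alpha$. Replacing $o$ by its nearest point in $K$ does not increase $r$ on $K$, so we may assume that $o\in K$.

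Take the pieces $K_j$ of Lemma \ref{lem:pieces} and put $r_j:=r(o_j)$. On $K_j$ we have $\cosh r\geq\frac12e^{r_j-1}$, and thus $V(K_j)\leq Ce^{-\alpha r_j}V_\alpha(K_j)$. Lemma \ref{lem:pieces} and H\"older's inequality give
\[
\Omega(K)^{d+1}\leq C\,V_\alpha(K)^{d-1}\Big(\sum_{j=1}^Je^{-\frac{\alpha(d-1)}2r_j}\Big)^2.
\]
Since $\alpha>\alpha_0$, we can choose $\gamma$ with $d-2<\gamma<\frac{\alpha(d-1)}2$. By Lemma \ref{lem:growth}, the last sum is at most
\[
C(1+V(K))\sum_{k=0}^\infty e^{(\gamma-\frac{\alpha(d-1)}2)k},
\]
and this series converges. As $V(K)\leq V_\alpha(K)$, we obtain \eqref{eq:finite}. This proves part (ii) and completes the proof of Theorem \ref{thm:weights}.\qed

\section{Proof of Theorem \ref{thm:intrinsic}}\label{sec:intrinsic}

\subsection{Volume and mean width}

The reverse inequality for ellipsoids follows from \eqref{eq:Elower} and \eqref{eq:EW}. For the upper bound we may assume that $o\in K$, since all quantities are invariant under isometries. Lemma \ref{lem:pieces} and H\"older's inequality give
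\[
\Omega(K)^{d+1}\leq c_d^{d+1}\,V(K)^{d-1}J^2,
\]
so it remains to bound $J$.

The open balls of radius $\frac12$ around $o_1,\ldots,o_J$ are disjoint and lie in the set $K'$ of points within distance $\frac12$ of $K$. For $u\in\Sph$ and $t>p_K(u)$, the point at distance $t$ from $o$ in direction $u$ has distance $t-p_K(u)$ from a half-space containing $K$. If this point lies in $K'$, then $t\leq p_K(u)+\frac12$. We integrate in polar coordinates and use $\sinh t\leq\cosh t$ and $\cosh(t+\frac12)\leq e^{1/2}\cosh t$. In view of \eqref{eq:W} this gives
\[
J\,V(B_{1/2})\leq V(K')\leq\int_{\Sph}\int_0^{p_K(u)+1/2}\cosh^{d-1}t\,\dint t\,\dint u\leq e^{\frac{d-1}2}\big(\omega_d+W(K)\big).
\]
Part (i) follows.

\subsection{Surface area}

Let first $d\geq4$, $R>0$ and $\tau<\tanh R$. By \eqref{eq:ES}, \eqref{eq:diverge} and continuity, there is $a\in(\tau,1)$ such that $E:=E_{A_{a,\tau}}$ has surface area $S(B_R)$. From \eqref{eq:EOmega} and \eqref{eq:ES} we get
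\[
\Omega(E)\geq\tau\,(\det A_{a,\tau})^{-\frac2{d+1}}S(E)\geq\tau^{-\frac{d-3}{d+1}}\,S(B_R),
\]
which tends to infinity as $\tau\to0$.

Now let $d\in\{2,3\}$. By \eqref{eq:boundary} and \eqref{eq:gauss}, every convex body $K$ satisfies
\[
\int_{\partial K}H_{d-1}\,\dint S\leq T(K):=\int_{\Sph}\frac{\varphi(\nabla h_{\overline K}(u))}{(1-h_{\overline K}(u)^2)^{d/2}}\,\dint u,
\]
with equality if $K$ is smooth and has positive curvature. For such bodies the Gauss--Bonnet theorem gives
\begin{equation}\label{eq:GB}
T(K)=2\pi+V(K)\quad\text{if }d=2,\qquad T(K)=4\pi+S(K)\quad\text{if }d=3.
\end{equation}
If convex bodies converge in the Hausdorff metric, then the gradients of their support functions converge almost everywhere. Hence $T$ is continuous, by dominated convergence. Since $V$ and $S$ are continuous as well, \eqref{eq:GB} extends to all convex bodies by approximation.

H\"older's inequality yields $\Omega(K)^{d+1}\leq T(K)\,S(K)^d$. For $d=2$ we also use the hyperbolic isoperimetric inequality in the form $(2\pi+V(K))^2\leq4\pi^2+S(K)^2$. We conclude that
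\[
\Omega(K)^3\leq S(K)^2\sqrt{4\pi^2+S(K)^2}\quad\text{if }d=2,\qquad
\Omega(K)^4\leq S(K)^3\big(4\pi+S(K)\big)\quad\text{if }d=3.
\]
For a ball, equality holds in every step. This proves part (ii) and completes the proof of Theorem \ref{thm:intrinsic}.\qed

\end{document}
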